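\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\add}{\mathsf{add}\,}
\newcommand{\Fac}{\mathsf{Fac}\,}
\renewcommand{\mod}{\mathsf{mod}\,}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\tl}{\operatorname{tl}}
\newcommand{\udim}{\operatorname{\underline{dim}}}

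\begin{document}
\title[Rigid modules and bricks]{Rigid modules and the second brick-Brauer--Thrall conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove Demonet's lattice point conjecture and the second brick-Brauer--Thrall conjecture for every algebra whose basic rigid modules have a bounded number of indecomposable summands.
As a consequence, both conjectures hold when the number of irreducible components of the module varieties grows polynomially.
They also hold for all monomial algebras with acyclic quivers and all quadratic monomial algebras without loops.
\end{abstract}
\maketitle

\section*{Introduction}
Support $\tau$-tilting modules \cite{AIR} parametrize the functorially finite torsion classes of a finite dimensional algebra $\Lambda$.
They have been classified for several families of algebras, for instance for Nakayama algebras by Adachi \cite{Ad}.
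The first question in any such classification is whether $\Lambda$ is \emph{$\tau$-tilting finite}, that is, whether the list is finite.
By \cite{DIJ}, this happens precisely when $\Lambda$ has finitely many bricks.

Two conjectures predict what goes wrong otherwise.
The \emph{second brick-Brauer--Thrall conjecture} \cite{M,STV} asserts that a $\tau$-tilting infinite algebra has infinitely many bricks of one dimension.
\emph{Demonet's conjecture} \cite[Question 3.49]{De} asserts that some integer vector is then not the $g$-vector of a $\tau$-rigid pair.
Mousavand and Paquette \cite{MP2} have recently shown that the latter implies the former.
The former is also known, for example, for special biserial algebras \cite{STV}, for biserial algebras \cite{MP1}, and for algebras whose Krull--Gabriel dimension is defined \cite{Sc}.

Our aim is to derive both conjectures from a finiteness condition on rigid modules.
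A module $X$ is \emph{rigid} if $\Ext^{1}_{\Lambda}(X,X)=0$.
Following Iyama \cite[\S 5.5]{I}, who raised the question of its finiteness, we consider the number
\[
o(\Lambda):=\sup\{\,|X| \mid X\text{ is a rigid $\Lambda$-module}\,\},
\]
where $|X|$ counts the nonisomorphic indecomposable summands of $X$.
Our first main result is as follows.

\begin{mainthm}[Theorem \ref{main}]\label{A}
Assume that $o(\Lambda)<\infty$. Then the following are equivalent:
\begin{itemize}
\item[(1)] $\Lambda$ is $\tau$-tilting finite.
\item[(2)] There are only finitely many bricks of each dimension.
\item[(3)] For each weight $\theta$, there are only finitely many $\theta$-stable modules of each dimension.
\item[(4)] Every integer vector is the $g$-vector of a $\tau$-rigid pair.
\end{itemize}
\end{mainthm}
No assumption is made on the representation type or on any homological dimension.
The hypothesis holds whenever the number of irreducible components of the variety of $d$-dimensional modules is bounded by a polynomial in $d$ (Corollary \ref{comp}).

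Theorem \ref{A} comes from two statements which are valid for all algebras.
The \emph{torsion length} $\tl(M)$ of a module $M$ is the largest number of nonzero factors in a filtration of $M$ induced by a chain of torsion classes.

\begin{mainthm}[Theorems \ref{rigid} and \ref{finite}]\label{B}
Let $\Lambda$ be an arbitrary algebra.
\begin{itemize}
\item[(a)] Every $\tau$-rigid module $M$ satisfies $\tl(M)\le o(\Lambda)$.
\item[(b)] $\Lambda$ is $\tau$-tilting finite if and only if it satisfies {\rm(4)} and the torsion lengths of its $\tau$-rigid modules are bounded.
\end{itemize}
\end{mainthm}

In applications it is enough to bound $o(\Lambda)$ under the assumption (4).
We do this for a large class of monomial algebras.

\begin{mainthm}[Theorem \ref{monomial} for details]\label{C}
The conditions {\rm(1)--(4)} are equivalent for every monomial algebra with an acyclic quiver, and for every quadratic monomial algebra without loops.
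\end{mainthm}

We do not settle the two conjectures for all algebras.
What we prove in general is that a counterexample must have rigid modules with arbitrarily many nonisomorphic indecomposable summands.

\subsection*{Notation}
Algebras are basic and finite dimensional over an algebraically closed field $K$.
Modules are finite dimensional right modules and are counted up to isomorphism.
We put $n:=|\Lambda|$ and $[X,Y]:=\dim_{K}\Hom_{\Lambda}(X,Y)$.
For $\theta,d\in\RR^{n}$ we write $\theta(d):=\sum_{i}\theta_{i}d_{i}$, and $\theta(X):=\theta(\udim X)$ for a module $X$.
The Nakayama functor is denoted by $\nu$.
For a torsion pair $(\T,\F)$, we write $tX$ for the torsion submodule of $X$ and $fX:=X/tX$.
For torsion classes $\T_{k}$, the symbols $\F_{k}$, $t_{k}$ and $f_{k}$ have the corresponding meaning.

\section{Preliminaries}
In this section, we recall the results used later.

A \emph{$\tau$-rigid pair} $U=(M,P)$ consists of a module $M$ and a projective module $P$ with $\Hom_{\Lambda}(M,\tau M)=0=\Hom_{\Lambda}(P,M)$.
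We do not require it to be basic.
It is a \emph{support $\tau$-tilting pair} if $|M|+|P|=n$.
If $P_{1}\to P_{0}\to M\to 0$ is a minimal projective presentation, we put
\[
g_{U}:=[P_{0}]-[P_{1}]-[P]\in K_{0}(\mathsf{proj}\,\Lambda)=\ZZ^{n},\qquad N_{U}:=\tau M\oplus \nu P.
\]
Note that $\Hom_{\Lambda}(\Fac M,N_{U})=0$.
By \cite[Theorem 1.4]{AR}, every module $X$ satisfies
\begin{equation}\label{AR}
g_{U}(X)=[M,X]-[X,N_{U}].
\end{equation}

\begin{proposition}\label{air}
The following hold.
\begin{itemize}
\item[(1)] \cite[Proposition 5.8]{AS} If $M$ is $\tau$-rigid, then $\Ext^{1}_{\Lambda}(M,\Fac M)=0$.
\item[(2)] \cite[Theorems 2.7 and 5.1]{AIR} The map $(M,P)\mapsto\Fac M$ is a bijection from basic support $\tau$-tilting pairs to functorially finite torsion classes.
The $g$-vectors of the indecomposable summands of such a pair form a basis of $\ZZ^{n}$.
\item[(3)] \cite[Theorem 2.35]{AIR} If $\T\subsetneq\T''$ are functorially finite torsion classes, then one of the $n$ mutations $\T'$ of $\T$ satisfies $\T\subsetneq\T'\subseteq\T''$.
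\item[(4)] \cite[Section 3]{AIR} A vector $\theta\in\ZZ^{n}$ is the $g$-vector of a $\tau$-rigid pair if and only if there is a morphism $h\colon P_{1}\to P_{0}$ of projective modules with $\theta=[P_{0}]-[P_{1}]$ and
\[
\Hom_{\Lambda}(P_{1},P_{0})=\End_{\Lambda}(P_{0})\,h+h\End_{\Lambda}(P_{1}).
\]
\end{itemize}
\end{proposition}

\begin{definition}[See \cite{AI}]
We call $\Lambda$ \emph{$E$-finite} if every $\theta\in\ZZ^{n}$ is the $g$-vector of a $\tau$-rigid pair.
\end{definition}

A \emph{brick} is a module with endomorphism algebra $K$.
A nonzero module $X$ is \emph{$\theta$-stable} if $\theta(X)=0$ and $\theta(Y)<0$ for all submodules $0\neq Y\subsetneq X$.
Stable modules are bricks.

\begin{proposition}\label{known}
The following hold.
\begin{itemize}
\item[(1)] \cite[Theorems 3.8 and 4.2]{DIJ} $\Lambda$ is $\tau$-tilting finite if and only if it has finitely many bricks. In this case it has finitely many torsion classes.
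\item[(2)] \cite{MP2} If $\Lambda$ is not $E$-finite, then for some $\theta$ and $d$ there are infinitely many $\theta$-stable modules of dimension $d$.
\end{itemize}
\end{proposition}

Thus the implications (1)$\Rightarrow$(2)$\Rightarrow$(3)$\Rightarrow$(4) in Theorem \ref{A} hold for every algebra, and Demonet's conjecture is the implication (4)$\Rightarrow$(1).

We also use Voigt's lemma \cite[\S 1]{G}: the orbit of a rigid module is open in its module variety.
The next observation is standard.

\begin{lemma}\label{factor}
Let $\Lambda$ be $E$-finite. Then every factor algebra of $\Lambda$ is $E$-finite.
If the path algebra of a connected acyclic quiver $\Delta$ is a factor algebra of $\Lambda$, then $\Delta$ is Dynkin.
\end{lemma}
\begin{proof}
For an ideal $J$, the functor $-\otimes_{\Lambda}\Lambda/J$ is full and dense on projective modules.
Hence it preserves the condition in Proposition \ref{air}(4), which gives the first assertion.

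Suppose that $K\Delta$ is $E$-finite, and let $X\neq0$ be a $K\Delta$-module with a projective resolution $0\to P_{1}\to P_{0}\to X\to 0$.
Take a $\tau$-rigid pair $(M,P)$ with $g$-vector $[P_{0}]-[P_{1}]$.
Then $\udim X=\udim M-\udim P$.
Since $\Hom(P,M)=0$ and $\udim X\ge0$, we have $P=0$.
So the Euler form takes the value $[M,M]>0$ at $\udim X$.
As $X$ is arbitrary, $\Delta$ is Dynkin.
\end{proof}

\section{Torsion filtrations of $\tau$-rigid modules}
In this section, $\Lambda$ is an arbitrary algebra.
We prove Theorem \ref{B} and deduce Theorem \ref{A}.

\begin{definition}
The \emph{torsion length} $\tl(M)$ of a module $M$ is the largest $r$ for which there are torsion classes $\T_{0}\subseteq\T_{1}\subseteq\cdots\subseteq\T_{r}$ with
\[
t_{0}M\subsetneq t_{1}M\subsetneq\cdots\subsetneq t_{r}M.
\]
\end{definition}

\subsection{Torsion filtrations and rigid modules}
The aim of this subsection is the following theorem.

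\begin{theorem}\label{rigid}
For every $\tau$-rigid module $M$, there is a rigid module $X$ with $|X|\ge\tl(M)$.
\end{theorem}

Fix a $\tau$-rigid module $M$ and torsion classes $\T_{0}\subseteq\cdots\subseteq\T_{r}$ as in the definition, with $r=\tl(M)$.
Put $M_{k}:=f_{k}M$ and $m_{k}:=\dim_{K}M_{k}$.
Then $m_{0}>m_{1}>\cdots>m_{r}$, and $f_{l}M_{k}\simeq M_{l}$ for $k\le l$.

\begin{lemma}\label{ext}
If $0\le k\le l\le r$, then $\Ext^{1}_{\Lambda}(M_{k},M_{l})=0$.
\end{lemma}
\begin{proof}
There is an exact sequence
\[
\Hom_{\Lambda}(t_{k}M,M_{l})\to\Ext^{1}_{\Lambda}(M_{k},M_{l})\to\Ext^{1}_{\Lambda}(M,M_{l}).
\]
The left term vanishes because $t_{k}M\in\T_{l}$ and $M_{l}\in\F_{l}$.
The right term vanishes by Proposition \ref{air}(1).
\end{proof}

We say that a module $Z$ has \emph{type} $(a_{0},\ldots,a_{r-1})$ if there is a filtration
\[
0=Z_{0}\subseteq Z_{1}\subseteq\cdots\subseteq Z_{r}=Z\quad\text{with}\quad Z_{k+1}/Z_{k}\simeq M_{k}^{a_{k}}.
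\]
The next lemma shows that the type can be read off from additive invariants of $Z$.

\begin{lemma}\label{type}
If $Z$ has type $(a_{0},\ldots,a_{r-1})$, then
\[
\dim_{K}t_{j}Z=\sum_{k<j}a_{k}(m_{k}-m_{j})\qquad(1\le j\le r).
\]
\end{lemma}
\begin{proof}
The module $Z/Z_{j}$ is filtered by modules $M_{k}$ with $k\ge j$, so it belongs to $\F_{j}$.
Hence $t_{j}Z=t_{j}Z_{j}$.
It remains to show that
\[
f_{j}Z_{j}\simeq M_{j}^{a_{0}+\cdots+a_{j-1}}.
\]

Consider an exact sequence $0\to Y\to Y'\to M_{k}\to0$ with $k<j$ and $f_{j}Y\in\add M_{j}$.
The module $Y'/t_{j}Y$ is an extension of $M_{k}$ by $f_{j}Y$, and this extension splits by Lemma \ref{ext}.
Therefore
\[
f_{j}Y'\simeq f_{j}(Y'/t_{j}Y)\simeq f_{j}Y\oplus f_{j}M_{k}\simeq f_{j}Y\oplus M_{j}.
\]
Since $Z_{j}$ is obtained from $0$ by $a_{0}+\cdots+a_{j-1}$ such extensions, the claim follows.
\end{proof}

We now use iterated universal extensions, as in the standardization procedure of Dlab and Ringel \cite{DR}.

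\begin{proof}[Proof of Theorem \ref{rigid}]
Fix $l$ with $0\le l<r$.
We define modules $Y_{l},Y_{l-1},\ldots,Y_{0}$ such that
\begin{equation}\label{vanish}
\Ext^{1}_{\Lambda}(Y_{k},M_{j})=0\quad\text{for all } j\ge k.
\end{equation}
By Lemma \ref{ext}, we can take $Y_{l}:=M_{l}$.
Given $Y_{k+1}$, choose an exact sequence
\[
0\to M_{k}^{e_{k}}\to Y_{k}\to Y_{k+1}\to0
\]
whose connecting map $\Hom_{\Lambda}(M_{k}^{e_{k}},M_{k})\to\Ext^{1}_{\Lambda}(Y_{k+1},M_{k})$ is surjective.
Then \eqref{vanish} holds for $j=k$ because $M_{k}$ is rigid.
It holds for $j>k$ because $\Ext^{1}_{\Lambda}(-,M_{j})$ vanishes on both end terms.

Put $X_{l}:=Y_{0}$.
This module has type $(e_{0},\ldots,e_{l-1},1,0,\ldots,0)$, and $\Ext^{1}_{\Lambda}(X_{l},M_{j})=0$ for all $j$.
The module $X:=X_{0}\oplus\cdots\oplus X_{r-1}$ is filtered by the $M_{j}$, and hence it is rigid.

For a module $Z$, let
\[
\delta(Z):=(\dim_{K}t_{1}Z,\ldots,\dim_{K}t_{r}Z)\in\ZZ^{r}.
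\]
The types of $X_{0},\ldots,X_{r-1}$ are linearly independent.
By Lemma \ref{type}, the vector $\delta(X_{l})$ is obtained from the type of $X_{l}$ by a fixed triangular matrix with diagonal entries $m_{j-1}-m_{j}\neq0$.
Thus $\delta(X_{0}),\ldots,\delta(X_{r-1})$ are linearly independent.
Since $\delta$ is additive on direct sums, we obtain $|X|\ge r$.
\end{proof}

The bound can be attained, and it can exceed the number of simple modules.

\begin{example}
Let $\Lambda$ be the cyclic Nakayama algebra with two simple modules $S_{1},S_{2}$ and radical square zero, and let $P_{i}$ be the projective cover of $S_{i}$.
For $M=\Lambda$ and the chain $0\subset\add S_{1}\subset\Fac P_{1}\subset\mod\Lambda$, we have
\[
M_{0}=P_{1}\oplus P_{2},\qquad M_{1}=P_{1}\oplus S_{2},\qquad M_{2}=S_{2},\qquad M_{3}=0.
\]
The construction gives $\add X=\add(P_{1}\oplus P_{2}\oplus S_{2})$, and $\tl(\Lambda)=o(\Lambda)=3$.
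\end{example}

\subsection{Torsion filtrations and $\tau$-tilting finiteness}
In this subsection, we prove the following criterion.

\begin{theorem}\label{finite}
An algebra $\Lambda$ is $\tau$-tilting finite if and only if it is $E$-finite and the torsion lengths of its $\tau$-rigid modules are bounded.
\end{theorem}

The first lemma is well known. It is the rigid case of Fei's description of tropical $F$-polynomials \cite{F}.

\begin{lemma}\label{trop}
For a $\tau$-rigid pair $U=(M,P)$ and a module $X$, we have
\[
[M,X]=\max\{g_{U}(Y)\mid Y\text{ is a submodule of }X\}.
\]
\end{lemma}
\begin{proof}
By \eqref{AR}, we have $g_{U}(Y)\le[M,Y]\le[M,X]$.
If $Y$ is the sum of the images of all morphisms $M\to X$, then $Y\in\Fac M$ and both inequalities are equalities.
\end{proof}

It follows that the dimension vector of the torsion-free part of a $\tau$-rigid module is a piecewise linear function of the $g$-vector.
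The important point is that there are only finitely many pieces, even if $\Lambda$ is $\tau$-tilting infinite.
By a \emph{rational simplicial cone} we mean the cone generated by some linearly independent vectors in $\ZZ^{n}$.

\begin{proposition}\label{PL}
Let $(\T,\F)$ be a torsion pair with $\T$ functorially finite.
Then $\RR^{n}$ is a finite union of rational simplicial cones $C$, each equipped with a linear map $L_{C}\colon\RR^{n}\to\RR^{n}$ with rational coefficients, such that
\[
\udim fM=L_{C}(g_{U})
\]
for every $\tau$-rigid pair $U=(M,P)$ with $g_{U}\in C$.
\end{proposition}
\begin{proof}
Let $V_{1},\ldots,V_{n}$ be the indecomposable summands of the support $\tau$-tilting pair corresponding to $\T$.
The module part of $V_{i}$ lies in $\T$, and $N_{V_{i}}$ lies in $\F$.
By \eqref{AR} and Lemma \ref{trop}, we have
\[
g_{V_{i}}(fM)=-[fM,N_{V_{i}}]=-[M,N_{V_{i}}]=-\max\{g_{U}(Y)\mid Y\subseteq N_{V_{i}}\}.
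\]
The submodules of $N_{V_{i}}$ have only finitely many dimension vectors.
So we can cover $\RR^{n}$ by finitely many rational simplicial cones on which all $n$ functions $\theta\mapsto\max\{\theta(Y)\mid Y\subseteq N_{V_{i}}\}$ are given by integral linear forms.
Since the $g_{V_{i}}$ form a basis of $\ZZ^{n}$, the assertion follows.
\end{proof}

We also need a familiar fact on quadratic forms.

\begin{lemma}\label{form}
Let $C$ be a rational simplicial cone and $q$ a quadratic form with rational coefficients.
If $q$ is positive at all nonzero rational points of $C$, then it is positive on $C\setminus\{0\}$.
\end{lemma}
\begin{proof}
By continuity, $q\ge0$ on $C$.
Suppose that $q(x)=0$ for some $0\neq x\in C$.
Let $W$ be the span of the face of $C$ containing $x$ in its relative interior.
Then $x$ is a local minimum of $q|_{W}$, so it lies in the radical of $q|_{W}$.
This radical is a rational subspace.
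Its rational points close to $x$ are nonzero points of $C$ at which $q$ vanishes, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
The `only if' part follows from Proposition \ref{known}.
Conversely, assume that $\Lambda$ is $E$-finite and that $\tl(M)\le r$ for all $\tau$-rigid modules $M$.
Suppose that $\Lambda$ is $\tau$-tilting infinite.

(i) We first choose a chain of torsion classes.
If a functorially finite torsion class $\T$ is contained in infinitely many others, then by Proposition \ref{air}(3) the same is true of some mutation $\T'\supsetneq\T$.
Starting from $0$, we obtain an infinite chain
\[
\T_{0}\subsetneq\T_{1}\subsetneq\T_{2}\subsetneq\cdots
\]
of functorially finite torsion classes.
Let $(T_{j},P_{j})$ be the support $\tau$-tilting pair with $\Fac T_{j}=\T_{j}$, and let $\theta_{j}$ be its $g$-vector.

Each set $D_{j}:=\{k\ge0\mid t_{k}T_{j}\neq t_{k+1}T_{j}\}$ has at most $r$ elements.
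By a diagonal argument, there is an infinite set $J$ of indices along which the characteristic functions of the $D_{j}$ converge pointwise.
The limit is the characteristic function of a set with at most $r$ elements.
Choose $k_{0}$ larger than all of these elements, and write $f:=f_{k_{0}}$.
Then, for each $k\ge k_{0}$,
\begin{equation}\label{deep}
fT_{j}=f_{k}T_{j}\in\F_{k}\quad\text{for all but finitely many }j\in J.
\end{equation}

(ii) Apply Proposition \ref{PL} to $\T_{k_{0}}$.
After shrinking $J$, we may assume that every $j\in J$ exceeds $k_{0}$, and that all $\theta_{j}$ with $j\in J$ lie in one cone $C$.
Put $L:=L_{C}$, and define a bilinear form with rational coefficients by
\[
\beta(x,y):=x(Ly).
\]
Let $x\in C\cap\ZZ^{n}$.
Since $\Lambda$ is $E$-finite, $x$ is the $g$-vector of a $\tau$-rigid pair $(M,P)$.
Then $Lx=\udim fM\ge0$.
Since $fM$ is a factor module of $M$, the formula \eqref{AR} gives $\beta(x,x)=[M,fM]$.
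By homogeneity and continuity, we obtain the following:
\begin{itemize}
\item[(a)] $Lx\ge0$ and $\beta(x,x)\ge0$ for all $x\in C$.
\item[(b)] $\beta(x,x)>0$ for all rational $x\in C$ with $Lx\neq0$.
\end{itemize}
Moreover, we have $T_{j}\notin\T_{k_{0}}$ for $j\in J$, and $\theta_{k}$ is nonpositive on $\F_{k}$ by \eqref{AR}.
Together with \eqref{deep}, this gives:
\begin{itemize}
\item[(c)] $L\theta_{j}\neq0$ for all $j\in J$.
\item[(d)] For each $k\in J$, we have $\beta(\theta_{k},\theta_{j})\le0$ for all but finitely many $j\in J$.
\end{itemize}

(iii) Let $C''$ be the face of $C$ spanned by the generators which $L$ annihilates, and let $C'$ be the face spanned by the remaining generators.
By (a), the map $L$ vanishes at no nonzero point of $C'$.
Hence (b) and Lemma \ref{form} imply
\begin{equation}\label{pos}
\beta(x,x)>0\quad\text{for all }x\in C'\setminus\{0\}.
\end{equation}
For $z\in C''$, $y\in C$ and $\varepsilon>0$, we have
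\[
0\le\beta(z+\varepsilon y,z+\varepsilon y)=\varepsilon\beta(z,y)+\varepsilon^{2}\beta(y,y).
\]
Dividing by $\varepsilon$ and letting $\varepsilon\to0$, we get $\beta(z,y)\ge0$.

Write $\theta_{j}=x_{j}+z_{j}$ with $x_{j}\in C'$ and $z_{j}\in C''$.
Then $x_{j}\neq0$ by (c).
For each $k\in J$, it follows from (d) that
\[
\beta(x_{k},x_{j})=\beta(\theta_{k},\theta_{j})-\beta(z_{k},\theta_{j})\le0
\]
for all but finitely many $j\in J$.
After shrinking $J$ once more, the unit vectors $x_{j}/\|x_{j}\|$ converge to some $x\in C'\setminus\{0\}$.
Letting first $j\to\infty$ and then $k\to\infty$, we obtain $\beta(x,x)\le0$.
This contradicts \eqref{pos}.
\end{proof}

\subsection{Summary and consequences}
Combining the two preceding subsections, we obtain our main result.

\begin{theorem}\label{main}
If $\Lambda$ is $E$-finite and $o(\Lambda)<\infty$, then $\Lambda$ is $\tau$-tilting finite.
In particular, the conditions {\rm(1)--(4)} of Theorem \ref{A} are equivalent whenever $o(\Lambda)<\infty$.
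\end{theorem}
\begin{proof}
By Theorem \ref{rigid}, the torsion lengths of $\tau$-rigid modules are at most $o(\Lambda)$.
Hence Theorem \ref{finite} applies.
The remaining implications follow from Proposition \ref{known}.
\end{proof}

Let $c_{\Lambda}(d)$ be the number of irreducible components of the variety of $d$-dimensional $\Lambda$-modules.

\begin{corollary}\label{comp}
If $c_{\Lambda}(d)$ is bounded by a polynomial in $d$, then the conditions {\rm(1)--(4)} of Theorem \ref{A} are equivalent.
\end{corollary}
\begin{proof}
Suppose that $c_{\Lambda}(d)=O(d^{s})$.
Let $X=X_{1}\oplus\cdots\oplus X_{m}$ be a basic rigid module of dimension $d$, with each $X_{i}$ indecomposable.
For $a\ge1$, the $a^{m}$ modules $\bigoplus_{i}X_{i}^{a_{i}}$ with $1\le a_{i}\le a$ are rigid, pairwise nonisomorphic and of dimension at most $ad$.
By Voigt's lemma, their orbit closures are distinct irreducible components.
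Thus $a^{m}=O(a^{s+1})$, and hence $o(\Lambda)\le s+1$.
\end{proof}

\begin{remark}
By \cite[Theorem 5.4]{As}, if $\Lambda$ satisfies Demonet's conjecture and is $\tau$-tilting infinite, then it has an infinite set of pairwise Hom-orthogonal bricks.
So Enomoto's semibrick conjecture also holds for the algebras in Theorems \ref{A} and \ref{C}.
\end{remark}

\section{Applications to monomial algebras}
In this section, $\Lambda=KQ/I$, where $I$ is an admissible ideal generated by paths.
We compose paths from left to right.
A \emph{relation} is a path in $I$ with no proper subpath in $I$.
Our aim is the following theorem.

\begin{theorem}\label{monomial}
Assume that, for every relation $p\alpha$ with last arrow $\alpha$, the path $p$ passes through no vertex twice.
Then the conditions {\rm(1)--(4)} of Theorem \ref{A} are equivalent.
\end{theorem}

The assumption is automatic if $Q$ is acyclic.
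It also holds if $Q$ has no loops and all relations have length two.
Thus Theorem \ref{C} is a special case.

\subsection{Rigid modules and trees}
In this subsection, $\Lambda$ is any monomial algebra.
Let $\PP$ consist of the trivial paths and of all subpaths of the paths $p$ such that $p\alpha$ is a relation for some arrow $\alpha$.
No path in $\PP$ belongs to $I$.

For a vertex $v$ of $Q$, we define a quiver $\Delta_{v}$ as follows.
Its vertices are the paths in $\PP$ which end at $v$.
It has an arrow $\alpha p\to p$ whenever $\alpha$ is an arrow of $Q$ and $\alpha p$ is such a path.
Thus $\Delta_{v}$ is a tree with the unique sink $e_{v}$.

A $\Lambda$-module $X$ gives a representation $X^{v}$ of $\Delta_{v}$.
At the vertex $p$ it has the subspace $Xp\subseteq Xe_{v}$, and its maps are the inclusions $X\alpha p\subseteq Xp$.
The functor $X\mapsto X^{v}$ is additive.

\begin{lemma}\label{local}
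Let $X$ and $Y$ be rigid modules.
If $X^{v}\simeq Y^{v}$ for all vertices $v$, then $X\simeq Y$.
\end{lemma}
\begin{proof}
An isomorphism $X^{v}\simeq Y^{v}$ is a linear isomorphism $Xe_{v}\to Ye_{v}$ which carries each $Xp$ onto $Yp$.
So we may regard $X$ and $Y$ as representations of $Q$ on the same vector spaces, with $Xp=Yp=:V_{p}$ for all $p\in\PP$.

Let $\mathcal L$ be the set of representations $Z$ of $Q$ on these vector spaces such that, for every $p\in\PP$ and every arrow $\alpha$,
\[
Z_{\alpha}(V_{p})\subseteq V_{p\alpha}\ \text{ if }p\alpha\in\PP,\qquad
Z_{\alpha}(V_{p})=0\ \text{ if $p\alpha$ is a relation}.
\]
These conditions are linear in $Z$, so $\mathcal L$ is a vector space.
It contains $X$ and $Y$.

Let $Z\in\mathcal L$.
Induction on the length of $p$ shows that $Zp\subseteq V_{p}$ for all $p\in\PP$.
Hence every relation acts as zero on $Z$.
Therefore $\mathcal L$ is an irreducible subset of the module variety of $\Lambda$.
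By Voigt's lemma, the orbits of $X$ and $Y$ meet $\mathcal L$ in nonempty open subsets.
These subsets intersect, and so $X\simeq Y$.
\end{proof}

\begin{proposition}\label{bound}
If every $\Delta_{v}$ is a Dynkin quiver, then
\[
o(\Lambda)\le\sum_{v}\rho(\Delta_{v}),
\]
where $\rho(\Delta_{v})$ is the number of positive roots of $\Delta_{v}$.
\end{proposition}
\begin{proof}
By Gabriel's theorem, $\Delta_{v}$ has $\rho(\Delta_{v})$ indecomposable representations.
For a module $X$, let $\mu(X)$ be the integer vector which lists their multiplicities in $X^{v}$, for all $v$.

Let $X_{1},\ldots,X_{m}$ be the nonisomorphic indecomposable summands of a rigid module $X$.
A nontrivial integral linear relation among $\mu(X_{1}),\ldots,\mu(X_{m})$ would give two nonisomorphic modules in $\add X$ with the same value of $\mu$.
Both are rigid, which contradicts Lemma \ref{local}.
Thus these vectors are linearly independent, and the assertion follows.
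\end{proof}

\subsection{Proof of Theorem \ref{monomial}}
The trees $\Delta_{v}$ may well be wild for the algebras in Theorem \ref{monomial}.
This cannot happen in the $E$-finite case.

\begin{lemma}\label{dynkin}
Let $\Lambda$ be as in Theorem \ref{monomial}.
If $\Lambda$ is $E$-finite, then every $\Delta_{v}$ is a Dynkin quiver.
\end{lemma}
\begin{proof}
Let $Q'$ be a connected acyclic subquiver of $Q$, not necessarily full, none of whose paths lies in $I$.
Since $I$ is generated by paths, $KQ'$ is the factor algebra of $\Lambda$ by the vertices and arrows outside $Q'$.
Hence $Q'$ is Dynkin by Lemma \ref{factor}.

We claim that distinct vertices $p,p'$ of $\Delta_{v}$ start at distinct vertices of $Q$.
Suppose not.
After removing their common initial arrows, we may assume that $p$ and $p'$ start at the same vertex $s$ and have no common initial arrow.
Paths in $\PP$ pass through no vertex twice, so neither $p$ nor $p'$ is trivial.
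Let $w$ be the first vertex of $p$ after $s$ which lies on $p'$.
The segments of $p$ and $p'$ from $s$ to $w$ form an acyclic subquiver of type $\widetilde{A}$.
All its paths belong to $\PP$, which contradicts the previous paragraph.

By the claim, sending a path to its starting vertex identifies $\Delta_{v}$ with a subquiver of $Q$.
All paths of this subquiver belong to $\PP$, so it is Dynkin.
\end{proof}

\begin{proof}[Proof of Theorem \ref{monomial}]
By Proposition \ref{known}, we only need to prove (4)$\Rightarrow$(1).
If $\Lambda$ is $E$-finite, then $o(\Lambda)<\infty$ by Lemma \ref{dynkin} and Proposition \ref{bound}.
Hence $\Lambda$ is $\tau$-tilting finite by Theorem \ref{main}.
\end{proof}

\begin{remark}
Let $\Gamma$ be an algebra with an indecomposable projective-injective summand $R$.
By \cite[Theorem 2]{Ad}, $\Gamma$ is $\tau$-tilting finite if $\Gamma/\soc R$ is.
Together with Lemma \ref{factor}, this extends Theorem \ref{monomial} to every algebra which reduces to one of the above monomial algebras by finitely many Drozd--Kirichenko rejections.
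\end{remark}

The last example shows that $\tau$-tilting finiteness is weaker than representation-finiteness in our class.
So Theorem \ref{monomial} is not a restatement of the classical second Brauer--Thrall theorem.

\begin{example}
Let $Q$ have the vertices $1,\ldots,5$ and the arrows
\[
1\xrightarrow{\ \beta\ }2\xrightarrow{\ \alpha\ }3,\qquad 1\to3,\qquad 1\to4,\qquad 5\to3,
\]
and let $I$ be generated by $\beta\alpha$.
Replacing the space $Xe_{2}$ of a module $X$ by the two spaces $X\beta$ and $Xe_{2}/X\beta$ gives a representation of a quiver of type $\widetilde{D}_{5}$.
Every representation of that quiver arises in this way, so $\Lambda$ is representation-infinite.

If both $\alpha$ and $\beta$ act nontrivially on $X$, then the simple module at the vertex $2$ occurs in both the top and the socle of $X$, so $X$ is not a brick.
Thus every brick is a module over $\Lambda/\langle\alpha\rangle$ or $\Lambda/\langle\beta\rangle$.
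These are path algebras of type $D_{5}$, and hence $\Lambda$ is $\tau$-tilting finite.
\end{example}

\end{document}
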